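\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title[Waist inequality via 2-convex functions]{Waist inequality for 3-manifolds\\ via 2-convex functions}
\author{Claude}
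\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Liokumovich and Maximo that a closed three-manifold with scalar curvature $R\geq\Lambda_0>0$ carries a Morse function whose level set components have bounded area, diameter and genus. Sums of 2-convex functions take the place of mean curvature flow with surgery, and the constants improve.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^3,h)$ is a closed connected three-manifold, orientable or not, with scalar curvature $R_h\geq\Lambda_0>0$. We reprove the waist inequality of Liokumovich and Maximo \cite{LiMa23} in the following form.

\begin{theorem}\label{main}
For every $\eps>0$ there is a Morse function $f:M\to\R$ such that every connected component $\Gamma$ of every level set of $f$ satisfies
\begin{itemize}
\item[(a)] $\Area(\Gamma)\leq\frac{32\pi}{\Lambda_0}+\eps$;
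\item[(b)] $\diam(\Gamma)\leq\sqrt{\frac23}\,\frac{20\pi}{\sqrt{\Lambda_0}}+\eps$;
\item[(c)] $\genus(\Gamma)\leq2$.
\end{itemize}
If $M$ is $S^3$ or a connected sum of copies of $S^1\times S^2$, one can also arrange that $\genus(\Gamma)=0$ and $\Area(\Gamma)\leq\frac{24\pi}{\Lambda_0}+\eps$.
\end{theorem}

For small $\eps$ this contains \cite[Theorem 1.1]{LiMa23}, which has $96\pi$ in (a), or $112\pi$ if $M$ is non-orientable, and $26\pi$ in (b). As there, the diameter is measured in $M$. The genus of a non-orientable surface is its number of cross-caps, and the genus of a singular component is that of its smooth part. Each of our components contains at most one critical point, so a singular one is a point or a nearby regular one with a circle pinched. It is therefore enough to bound the genus of regular components.

Diameter bounds for the fibers of a map to a graph go back to Gromov and Lawson \cite{GrLa83} (see also \cite{Gr19,ChLi24}), and area bounds for sweepouts to Marques and Neves \cite{MaNe12}. The proof in \cite{LiMa23} has three stages. It decomposes $M$ using the minimal Heegaard surfaces of Ketover, Liokumovich and Song \cite{KLS19}. It foliates the resulting regions over trees by mean curvature flow with surgery. Then it restores the diameter bound by an induction in which the leaves are cut along minimal discs. The non-compact version of Liokumovich and Wang \cite{LiWa23} also uses the flow and cuts its leaves. The recent work \cite{BSW26} obtains Morse functions from a mean convex flow through the analysis of its singularities.

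We use no flow of surfaces and cut no leaves. The level sets of a 2-convex Morse function lose area and genus as the value decreases, just as in a mean convex flow. Unlike flows, such functions can be added. For each radius $s$ we find one that vanishes outside a ball of radius $s$ and is positive on the concentric ball of radius $s-\mathrm{const}$. A sum of these with rapidly decreasing coefficients has each level set in a shell of bounded width, and this bounds the diameters. We also do without \cite{KLS19}, since a first variation argument reduces the decomposition to Simon--Smith min-max theory in closed manifolds. That theory and Perelman's classification remain the two deep inputs, as they are in \cite{LiMa23}.

Several of the ideas are borrowed. Producing mean convex Morse functions from soap bubbles is an idea of Gromov \cite{Gr14}. Hulls and cores for 2-convex functions were studied by Harvey and Lawson \cite{HaLa13}, and the local maximum property that we use is modeled on complex analysis \cite{SlTo04}. An obstacle problem is combined with the inradius estimate in \cite{LiWa23}. The scheme of the decomposition is that of \cite{LiMa23}. Stretching the collar of a stable boundary is a variant of Song's cylindrical ends \cite{So23}, which were used in the Simon--Smith setting in \cite{WaZh23}.

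Section 2 contains the estimates for minimal surfaces and the decomposition of $M$. Section 3 constructs the 2-convex functions. In Section 4 we add them up and prove Theorem \ref{main}.

\section{Minimal surfaces and a decomposition of $M$}

\subsection{Area and diameter estimates}
The material of this subsection is standard; compare \cite[Proposition A.1]{MaNe12} and \cite[Section 2]{LiMa23}. The mean curvature with respect to a unit normal $\nu$ is $\Div\nu$. For a connected surface $\Sigma$, let $\hat\Sigma$ be $\Sigma$ if it is two-sided, and its two-sided double cover otherwise. By the Gauss equation,
\begin{equation}\label{gauss}
q:=\Ric(\nu,\nu)+|\mathrm{II}|^2\geq\tfrac12\Lambda_0-\kappa_\Sigma,
\end{equation}
where $\kappa_\Sigma$ is the Gauss curvature. The index and stability of a surface of constant mean curvature (CMC) refer to the form $\int|\nabla\phi|^2-q\phi^2$ on compactly supported normal variations, with no volume constraint. For a one-sided minimal surface these variations are the odd functions on $\hat\Sigma$. Set
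\[
r_0=\sqrt{\tfrac23}\,\frac{2\pi}{\sqrt{\Lambda_0}}.
\]

\begin{theorem}[Inradius Estimate, \cite{SY83,Ro06}]\label{inradius}
In a compact connected two-sided stable immersed CMC surface in $M$ with non-empty boundary, every point has intrinsic distance at most $r_0$ from the boundary.
\end{theorem}

In particular, if an intrinsic ball of radius $r>r_0$ in a closed connected surface is two-sided, CMC and stable, then it is the whole surface.

\begin{definition}
A closed connected embedded minimal surface $\Sigma$ is \emph{strongly stable} if $\hat\Sigma$ is stable. It is \emph{admissible} if either
\begin{enumerate}
\item it is two-sided, has index at most $1$, and is a projective plane or an orientable surface of genus at most $2$; or
\item it is a stable projective plane or Klein bottle with an orientable neighborhood (and hence is one-sided).
\end{enumerate}
\end{definition}

\begin{lemma}\label{size}
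{\rm(a)} A closed connected two-sided stable immersed CMC surface is a sphere or a projective plane, of area at most $8\pi/\Lambda_0$ and intrinsic diameter at most $r_0$.

{\rm(b)} An admissible surface $\Sigma$ has $\Area(\hat\Sigma)\leq32\pi/\Lambda_0$ and intrinsic diameter at most $4r_0$. If it is a sphere, then $\Area(\Sigma)\leq24\pi/\Lambda_0$.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $\frac12\Lambda_0\Area(\hat\Sigma)\leq2\pi\chi(\hat\Sigma)+\int_{\hat\Sigma}q$. In (a) we have $\int q\leq0$, and the diameter bound follows from Theorem \ref{inradius}.

In (b) we test with the coordinates of a branched conformal map $F$ from $\hat\Sigma$ to a unit sphere, to get $\int q\leq\int|\nabla F|^2$. In case (1), take a map to $S^2$ of degree $1$ for genus $0$ and of degree $2$ for genus $1$ or $2$, and take the Veronese embedding for $\RP^2$. A M\"obius transformation makes the coordinates orthogonal to the first eigenfunction, and the energy is then at most $8\pi$, $16\pi$ and $12\pi$ respectively \cite{LiYa82}. In case (2), take an odd map to $S^2$, of degree $1$ if $\hat\Sigma$ is a sphere and of degree $2$ if it is a torus. (On $\mathbb C/(\Z+i\ell\Z)$ with the involution $z\mapsto\bar z+\frac12$, use a suitable multiple of the elliptic function with zeros $0,\frac{i\ell}2$ and poles $\frac12,\frac{1+i\ell}2$.) In all cases $2\pi\chi(\hat\Sigma)+\int q\leq16\pi$, and for a sphere the bound is $12\pi$.

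If the diameter exceeded $4r_0$, then $\Sigma$ would contain three disjoint balls of radius greater than $r_0$. At most one of them is unstable in case (1), and at most two contain a M\"obius band in case (2). So one is two-sided and stable, contrary to Theorem \ref{inradius}.
\end{proof}

Closed two-sided stable CMC surfaces in $M$ also have uniformly bounded second fundamental form \cite{RST10}, so the connected ones form a compact family of immersions. A minimal limit of embedded surfaces covers an embedded surface, by the maximum principle. This gives the following.

\begin{lemma}\label{compact}
A sequence of closed connected embedded two-sided stable CMC surfaces with mean curvatures tending to $0$ subconverges smoothly to a covering of a strongly stable surface.
\end{lemma}

\subsection{Decomposition into pieces}
For a generic metric, no closed immersed minimal surface has a non-trivial Jacobi field \cite{Wh17}. Since Theorem \ref{main} allows an error $\eps$, we assume from now on that $h$ is such a metric. By the compactness above, there are then finitely many strongly stable surfaces.

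Let $S$ be a closed connected embedded minimal surface, and let $\phi>0$ be the first Jacobi eigenfunction of $\hat S$, with eigenvalue $\lambda_1\neq0$. We use the normal coordinate $s$ given by $(x,s)\mapsto\exp_x(s\phi\nu)$, and we always write $t=|s|$. The level sets of $t$ have mean curvature
\begin{equation}\label{collar}
\lambda_1\phi\,t+O(t^2)
\end{equation}
with respect to $\nabla t$. For small $t>0$ this is positive if $S$ is strongly stable and negative otherwise.

\begin{theorem}[Decomposition]\label{decomp}
There is a finite family $\cS$ of disjoint strongly stable surfaces such that each compact connected piece $K$ obtained by cutting $M$ along $\cS$ has the following properties.
\begin{itemize}
\item[(a)] The interior of $K$ contains no strongly stable surface.
\item[(b)] $K$ is diffeomorphic to a spherical space form or to $\RP^2\times[0,1]$, with finitely many balls removed.
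\item[(c)] The interior of $K$ contains an admissible surface, which is a sphere if $K$ is simply connected.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
By Meeks and Yau \cite{MeYa80}, the $\pi_1$-module $\pi_2(M)$ is generated by finitely many minimal immersions of $S^2$ with disjoint images. Each has least area in its homotopy class, and is an embedding or a double cover of an embedded projective plane. Their images are strongly stable. Enlarge this family to a maximal disjoint family $\cS$ of strongly stable surfaces. Then (a) holds.

Let $M'$ be a component of the orientation cover of $M$, and let $K'$ be a piece of $M'$ over $K$. Its boundary consists of spheres, and capping them with balls gives a connected summand $Y$ of $M'$. By Perelman \cite{Pe03}, $M'$ is a connected sum of spherical space forms and copies of $S^1\times S^2$, and hence so is $Y$.

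The universal cover $\tilde Y$ is obtained by capping a piece $\tilde K$ of the universal cover $\tilde M$. Map $\tilde M$ to $\tilde Y$ by the identity on $\tilde K$, sending whatever lies beyond a boundary sphere into the corresponding cap. This map is onto on $H_2$. It kills the lifts of the Meeks--Yau spheres, which generate $H_2(\tilde M)$. Thus $\pi_2(Y)=0$, and $Y$ is a spherical space form.

This proves (b) if $K$ is orientable. A compact non-orientable three-manifold with finite fundamental group has $\pi_1=\Z_2$ and exactly two projective planes in its boundary \cite{Ep61}. So in the remaining case $Y=S^3$, and the deck transformation of $K'$ extends to an involution of $S^3$ with two fixed points. Such an involution is standard \cite{Liv63}, which gives (b).
\end{proof}

\subsection{Min-max in a piece}
A \emph{sweepout} in a closed Riemannian three-manifold $X$ is a family $\{\Sigma_s\}_{s\in[0,1]}$ that is continuous as varifolds and is a smooth isotopy of closed embedded surfaces for $0<s<1$. Its \emph{width} is $W=\inf\max_s\Area(\psi_s(\Sigma_s))$, where the infimum is over smooth families of diffeomorphisms with $\psi_0=\psi_1=\mathrm{id}$.

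\begin{theorem}[Simon--Smith Min-max]\label{minmax}
Suppose that $W$ exceeds the areas of $\Sigma_0$ and $\Sigma_1$. Then $W=\sum n_i\Area(\Gamma_i)$ for positive integers $n_i$ and disjoint closed connected embedded minimal surfaces $\Gamma_i$ of index at most $1$, whose rational Betti numbers satisfy $b_1(\Gamma_i)\leq b_1(\Sigma_{1/2})$.

Suppose also that $X$ is orientable and that the $\Sigma_s$ are Heegaard surfaces running from one spine to the other. If $\Gamma_i$ is one-sided, then the boundary of its tubular neighborhood is isotopic to a component of a surface obtained from $\Sigma_{1/2}$ by neck-pinch surgeries.
\end{theorem}

The first part is due to Simon and Smith, with contributions from \cite{CoDe03,DePe10,MaNe16,Fr23}. It is stated without orientability assumptions in \cite[Theorems 1.4 and 1.8]{FrSc23}; we take the group trivial and the boundary empty. The second part is \cite[Theorem 1.2, Remarks 1.3 and 1.4]{Ke19}.

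\begin{proof}[Proof of Theorem \ref{decomp}{\rm(c)}]
We close up $K$ by changing the metric near $\partial K$, apply Theorem \ref{minmax}, and show that the resulting surface avoids the changed region. If $\partial K=\emptyset$, only Step 2 is needed.

\smallskip
\textbf{1. Closing up $K$.}
On a collar $\{t\leq\tau\}$ of $\partial K$, follow the gradient lines of $t$ to write $h=a^2dt^2+g_t$. The slices have mean curvature $\frac1{2a}\tr\dot g_t$, whose sign does not depend on the positive function $a$. By \eqref{collar} we can fix $\tau$ and $C$ so that
\[
0<\tfrac12\tr\dot g_t\leq Ct,\qquad |\dot a|/a+\tfrac12|\dot g_t|\leq C\qquad(0<t\leq\tau).
\]
Put $K_\tau=K\setminus\{t<\tau\}$. For small $\delta>0$ we make two changes.

On $\{\delta\leq t\leq2\delta\}$, multiply $a$ by a function $b(t)\geq1$ that equals $1$ near the endpoints and equals a large constant on the middle third. Set $b=1$ elsewhere.

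On $\{t<\delta/2\}$, alter $a$ and $g_t$ so that near $t=0$ we have $a=1$ and $g_t$ is a fixed metric of curvature $1$. Then multiply $g_t$ by $\omega+(1-\omega)\xi(t)$, where $\xi=t^2$ near $0$, $\xi'>0$ on $(0,\delta)$, and $\xi=1$ for $t\geq\delta$. We take $\omega=0$ on the spherical collars and a small $\omega>0$ on the projective ones. If $\xi'/\xi$ is large on the interval where we interpolated, then all slices with $0<t\leq\tau$ still have positive mean curvature.

Each boundary sphere now closes up smoothly to a point. If $K$ is orientable, we have obtained a metric on a manifold $X$ diffeomorphic to a spherical space form. Otherwise two boundary planes $P_0,P_1$ remain, each of area $2\pi\omega$, and we let $X\cong\RP^2\times S^1$ be the double along them. By the maximum principle at a maximum of $t$,
\begin{equation}\label{meets}
\text{every closed connected minimal surface in $X$, except $P_0$ and $P_1$, meets $K_\tau$.}
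\end{equation}
In the double this means one of the two copies of $K_\tau$, and by symmetry we may take it to be the first.

\smallskip
\textbf{2. An admissible surface in $X$.}
Suppose that $K$ is orientable. Then $X$ has a Heegaard splitting of genus at most $2$ \cite{BoZi84}, and we take genus $0$ if $X\cong S^3$. Arrange that the collars lie in one handlebody, with a spine $G$ that meets each of them in a radial arc. Sweep out $X$ by the boundaries of very thin neighborhoods of $G\cup\{t\leq s\}$, $0\leq s\leq\tau$, followed by an isotopy in $K_\tau$ to the other spine. If $K$ is non-orientable, move $P_0$ through its collar by slices, and push it along thin tubes to the centers of the spherical collars. Cross these as before, then cross $K_\tau$, and finish by slices at $P_1$.

The slices have area at most that of $\{t=\tau\}$, the tubes contribute as little as we like, and the isotopy in $K_\tau$ can be fixed in advance. Hence $W\leq W_0$, with $W_0$ independent of $\delta$, $b$ and $\omega$. The stretched middle third has geometry bounded independently of $b$. By the monotonicity formula we can therefore fix $b$ so large that no connected minimal surface of area at most $W_0$ crosses it.

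Every competitor has a surface that bisects a fixed ball in $K_\tau$. In the non-orientable case this holds in the cover $\RP^2\times\R$, where the competitor joins a lift of $P_0$ to a lift of $P_1$ and so crosses a copy of $K_\tau$. By the isoperimetric inequality, $W$ has a positive lower bound independent of $\omega$.

If $K$ is non-orientable, $W/(2\pi\omega)$ is continuous in $\omega$ and tends to infinity as $\omega\to0$. Choose $\omega$ so that it is greater than $1$ and is not an integer (compare \cite{IMN18}). Then Theorem \ref{minmax} gives a surface $\Gamma\neq P_0,P_1$ with $b_1(\Gamma)=0$. It is a sphere or a projective plane, and it is two-sided because $X$ has no $\RP^3$ summand. So it is admissible.

If $K$ is orientable, let $\Gamma$ be any surface given by Theorem \ref{minmax}. If $\Gamma$ is two-sided it is admissible, and if $X\cong S^3$ it is a sphere. Suppose that it is one-sided, with $k$ cross-caps and tubular neighborhood $U$. Then $\partial U$ has genus $k-1$, so $k\leq3$. If $k=3$, every surgery splits off a sphere. As $X$ is irreducible and not simply connected, $\partial U$ is then isotopic to the Heegaard surface. This is impossible, since $\pi_1(U)$ is not free. Hence $k\leq2$.

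Such a $\Gamma$ has no compressing disc, because compressing a Klein bottle would give a non-separating sphere or two disjoint projective planes in $X$. In a closed orientable irreducible three-manifold, a connected one-sided surface without compressing discs has a least area representative in its isotopy class \cite[Theorem 1 and Remark 3.27]{MSY82}. As in \cite{MaNe12}, we replace $\Gamma$ by this representative, which is stable and hence admissible.

In every case we have an admissible surface $\Gamma_\delta\subset X$ of area at most $W_0$. It meets $K_\tau$ by \eqref{meets}, and so it lies in $K\setminus\{t\leq\delta\}$ by the choice of $b$.

\smallskip
\textbf{3. The surface avoids the changed region.}
It suffices to show that $\Gamma_\delta$ misses $\{t\leq2\delta\}$ for some $\delta$. Suppose not, and let $V$ be a subsequential varifold limit of the $\Gamma_\delta$ in the interior of $K$ as $\delta\to0$. It is stationary there and has mass at most $W_0$. By monotonicity its density is at least $1$ on its support. Since the $\Gamma_\delta$ are connected, this support meets $\{t=s\}$ for every $s\in(0,\tau)$.

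We claim that $V$, extended by zero, is stationary across $\partial K$. For a $2$-plane $\Pi$, let $\theta$ be the squared sine of its angle with the slices. For $\varphi(t)\geq0$ consider the field $J=\varphi\,b^{-1}\partial_t$ on $\{\delta\leq t\leq\tau\}$. Taking half the trace on $\Pi$ of the Lie derivative of $b^2a^2dt^2+g_t$ gives
\[
b\,\Div_\Pi J=\varphi'\theta+\varphi\Big(\tfrac12\tr\dot g_t+\theta\big(\dot a/a-\tfrac12\dot g_t(e,e)\big)\Big)\leq(\varphi'+C\varphi)\theta+Ct\varphi,
\]
where $e$ is a unit vector tangent to the slice. Take $\varphi=e^{-Ct}\max(s-t,0)$ with $s<\tau$. Since $\Gamma_\delta$ is minimal,
\[
\int_{\Gamma_\delta\cap\{t<s\}}\frac\theta b\leq C's\int_{\Gamma_\delta\cap\{t<s\}}t,\qquad C'=Ce^{C\tau}.
\]
The part $\{t\leq\eta\}$ contributes at most $\eta W_0$ to the last integral. Letting $\delta\to0$ and then $\eta\to0$, we obtain
\[
\int_{\{t<s\}}\theta\,dV\leq C's^2m(s),\qquad m(s):=\|V\|(\{0<t\leq s\}).
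\]
Note that $m(s)\to0$ as $s\to0$. Let $\zeta_s(t)$ be a cutoff that vanishes for $t\leq s/2$, equals $1$ for $t\geq s$, and has $|\zeta_s'|\leq4/s$. Then $|\nabla^\Pi\zeta_s|=O(\sqrt\theta/s)$, so $\int|\nabla^\Pi\zeta_s|\,dV=O(m(s))$ by Cauchy--Schwarz. For any smooth vector field $E$ on $K$ it follows that
\[
\int\Div_\Pi E\,dV=\lim_{s\to0}\int\Div_\Pi(\zeta_sE)\,dV=0,
\]
which proves the claim.

If the support of a stationary varifold lies on one side of a connected minimal surface and touches it, then it contains that surface \cite{SoWh89}. So the support of the extended varifold contains a component of $\partial K$. By upper semicontinuity the density is at least $1$ there. This is absurd, because $\|V\|(\partial K)=0$.
\end{proof}

\section{2-convex functions and Morse foliations}

Fix a piece $K$ and an admissible surface $\Sigma$ in its interior. Distances are now taken in the path metric of $K$, which can only increase them, and $B_r(\cdot)$ denotes an open $r$-neighborhood. Take $\tau>0$ so small that the sets $\{t\leq2\tau\}$ around $\Sigma$ and $\partial K$ are disjoint and that \eqref{collar} has the stated signs on them.

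Remove from $K$ the tube $\{t<\tau\}$ around $\Sigma$, and let $N$ be a component of what remains. Since $\pi_1(K)$ is finite, there are two components if $\Sigma$ is two-sided. Otherwise there is one. Write
\[
\partial_-N=N\cap\partial K,\qquad\partial_+N=\partial N\setminus\partial K.
\]
By Theorem \ref{decomp}(a), $\Sigma$ is not strongly stable. So $\partial_+N\cong\hat\Sigma$ has positive mean curvature with respect to the outward normal of $N$, and $\Area(\partial_+N)\leq\Area(\hat\Sigma)$.

\subsection{2-convex functions}

\begin{definition}
A smooth function $u$ is \emph{2-convex} at $x$ if $\tr_\Pi\nabla^2u>0$ for every $2$-plane $\Pi$ at $x$. We denote by $\cP$ the set of smooth functions $u:N\to[0,\infty)$ that are 2-convex wherever they are positive.
\end{definition}

By continuity, $u\in\cP$ has $\tr_\Pi\nabla^2u\geq0$ everywhere. So $\cP$ is closed under sums with positive coefficients, including smoothly convergent infinite sums. For compositions we have
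\[
\tr_\Pi\nabla^2(\gamma\circ\rho)=\gamma'\tr_\Pi\nabla^2\rho+\gamma''|\nabla^\Pi\rho|^2,
\]
with two consequences.
\begin{itemize}
\item[(C1)] If $\rho$ is 2-convex, $\gamma'>0$ and $\gamma''\geq0$, then $\gamma\circ\rho$ is 2-convex.
\item[(C2)] Suppose that on a compact set $\nabla\rho\neq0$ and the level sets of $\rho$ have positive mean curvature with respect to $\nabla\rho$. Then $\gamma\circ\rho$ is 2-convex at the points of this set where $\gamma'>0$ and $\gamma''/\gamma'$ is sufficiently large.
\end{itemize}
In (C2), the first term is positive for planes near $\ker d\rho$, and the second term dominates for all other planes.

Let $\beta$ be the smooth convex function with $\beta(s)=0$ for $s\leq0$ and $\beta'(s)=e^{-1/s}$ for $s>0$, so that $\beta''/\beta'=s^{-2}$. By (C2), for all small $\eta>0$ the function
\begin{equation}\label{vfun}
v=\beta(\tau+\eta-t)\ \text{ near }\partial_+N,\qquad v=0\ \text{ elsewhere},
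\end{equation}
belongs to $\cP$. It is positive on $\partial_+N$, and its support is as thin a collar as we wish.

\begin{lemma}\label{levels}
Let $u:N'\to[0,1]$ be a 2-convex Morse function on a compact three-manifold, with $\partial N'=u^{-1}(\{0,1\})$ and no critical points on $\partial N'$. Then every level set has area at most $\Area(u^{-1}(1))$. Every regular level set is obtained from $u^{-1}(1)$, up to diffeomorphism, by neck-pinch surgeries and deletion of spheres.
\end{lemma}

\begin{proof}
The unit field $\nu=\nabla u/|\nabla u|$ has $\Div\nu=|\nabla u|^{-1}\tr_{\nu^\perp}\nabla^2u>0$. The area bound follows from the divergence theorem on $\{u\geq c\}$, with small balls around the critical points removed. By 2-convexity, each critical point has index $0$ or $1$. As the value decreases past it, a sphere disappears or a neck is pinched.
\end{proof}

\subsection{2-convex functions vanishing on an obstacle}
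The next proposition is what replaces the flow.

\begin{proposition}\label{hull}
Let $A\subset N\setminus\partial_+N$ be compact, possibly empty. There is $u\in\cP$ that vanishes on $A\cup\partial_-N$ and is positive at every point that can be joined to $\partial_+N$ by a path $\sigma\subset N\setminus\partial_-N$ with $\dist(\sigma,A)>r_0$.
\end{proposition}

\begin{proof}
Let $Z$ be the common zero set of all functions in $\cP$ that vanish on $A\cup\partial_-N$. Countably many of them already have common zero set $Z$. Summing these with small coefficients gives $u\in\cP$ with $u^{-1}(0)=Z$. By \eqref{vfun}, $Z$ misses $\partial_+N$. We must show that $Z$ contains none of the points in the statement.

\smallskip
\textbf{1. A maximum principle for $Z$.}
\emph{If $\varphi$ is 2-convex near $z\in Z\setminus A$, then $\varphi|_Z$ does not have a local maximum at $z$.}

If $z\in\partial_-N$, this holds because $\varphi$ is strictly subharmonic on the minimal surface $\partial_-N\subset Z$. Otherwise $z$ is an interior point. Suppose that it is a local maximum. Subtracting a small multiple of $\dist(\cdot,z)^2$ and adding a constant, we may assume that
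\[
\varphi(z)>0,\qquad\varphi<0\ \text{ on }Z\cap D,\qquad\text{where }D=\overline{B_{2r}(z)}\setminus B_r(z).
\]
Here $r$ is so small that $\overline{B_{2r}(z)}$ misses $A\cup\partial N$ and $\varphi$ is 2-convex on it. Let $\zeta$ be a cutoff supported in $B_{2r}(z)$ and equal to $1$ on $B_r(z)$. The compact set $Q=D\cap\{\varphi\geq0\}$ misses $Z$, so $u$ is 2-convex on $Q$. Away from $Q$, the function $\zeta\beta(\varphi)$ locally equals $0$ or $\beta(\varphi)$. By (C1), $u+\eta\,\zeta\beta(\varphi)\in\cP$ for small $\eta>0$. This function vanishes on $A\cup\partial_-N$ but not at $z$, contrary to the definition of $Z$.

\smallskip
\textbf{2. A soap bubble around $Z$.}
Suppose that a path $\sigma$ as in the statement starts in $Z$. Choose $c>0$ smaller than the mean curvature of $\partial_+N$, and so small that no closed connected embedded two-sided stable surface in $K$ with constant mean curvature $c$ meets $\sigma$. If this were impossible, Lemma \ref{compact} would give a strongly stable surface in $K$ that meets $\sigma$. By the maximum principle it would miss $\partial K$, contrary to Theorem \ref{decomp}(a). Next choose $\delta>0$ with
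\[
\delta\max|\Ric|<c,\qquad\dist(\sigma,A)>r_0+3\delta,\qquad\dist(Z,\partial_+N)>3\delta.
\]
Let $U=B_\delta(Z)\cup B_{3\delta}(A)$, and let $\Omega\subset U$ be a compact smooth neighborhood of $Z\cup B_{2\delta}(A)$ in $N$. Choose a smooth function $\mu\geq c$ that equals $c$ outside a compact subset of $U$ and exceeds the outward mean curvature of $\Omega$ along $\partial\Omega\setminus\partial_-N$. Minimize
\[
\Area(\partial E\setminus\partial_-N)-\int_E\mu
\]
among sets of finite perimeter with $\Omega\subset E\subset N$. Both $\partial\Omega\setminus\partial_-N$ and $\partial_+N$ are strict barriers. By the standard theory of $\mu$-bubbles \cite{Gr19,Ra23}, there is a minimizer $E$, and $\Gamma=\partial E\setminus\partial_-N$ is a smooth closed embedded surface disjoint from $\Omega\cup\partial_+N$, with outward mean curvature $\mu\geq c$.

\smallskip
\textbf{3. The bubble stays away from $Z$.}
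We claim that $\ell=\dist(\Gamma,Z)>\delta$. Suppose that $\ell\leq\delta$, and take a shortest geodesic from $\Gamma$ to $Z$, with endpoints $y\in\Gamma$ and $z\in Z$. Since $\Gamma$ misses $B_{2\delta}(A)$, we have $z\notin A$.

Let $\Gamma'$ be a small disc tangent to $\Gamma$ at $y$ and bent slightly away from $E$ to second order. Then $z$ is not a focal point of $\Gamma'$ along the geodesic. So the length of the normal geodesics from $\Gamma'$ defines a smooth function $\rho$ near $z$, with $\rho(z)=\ell$ and $\rho\geq\ell$ on $Z$. By the Riccati equation, the level set of $-\rho$ through $z$ has mean curvature at least
\[
H_{\Gamma'}(y)-\ell\max|\Ric|
\]
at $z$, which is positive if the bending is slight enough. By (C2), $e^{-L\rho}$ is 2-convex near $z$ for large $L$. Its restriction to $Z$ has a local maximum at $z$, contrary to Step 1. This proves the claim.

It follows that $\mu=c$ near $\Gamma\setminus B_{3\delta}(A)$, so this part of $\Gamma$ is a two-sided stable CMC surface. The path $\sigma$ starts in $E$ and ends outside it, so it meets $\Gamma$. An intrinsic ball of $\Gamma$ about an intersection point, of radius slightly larger than $r_0$, misses $B_{3\delta}(A)$. By Theorem \ref{inradius} this ball is a whole component of $\Gamma$. This contradicts the choice of $c$.
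\end{proof}

\section{Diameter bounds and the proof of Theorem \ref{main}}

\subsection{Connected sets in a distance shell}
Fix $p\in\Sigma$ and let $d=\dist(p,\cdot)$. The following argument is due to Gromov and Lawson \cite[Section 10]{GrLa83}; a version of it is also used in \cite{LiMa23}.

\begin{lemma}\label{shell}
A path-connected subset $\Gamma$ of $\{s\leq d\leq s+\rho\}\subset K$ has diameter at most $6r_0+2\rho$.
\end{lemma}

\begin{proof}
Let $x_1,x_2\in\Gamma$ and $r>r_0$. Form a loop $\alpha$ from shortest paths $\alpha_1,\alpha_2$ joining $p$ to $x_1,x_2$ and a path $\alpha_3$ in $\Gamma$. Approximate $\alpha$ by a smooth Jordan curve in the interior of $K$. The universal cover of $K$ is compact and orientable, with minimal boundary. So a component of the preimage of this curve bounds an oriented area minimizing surface there, which is two-sided and stable. By Theorem \ref{inradius}, a non-zero multiple of $\alpha$ bounds in $B_r(\alpha)$.

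Hence the three sets $B_r(\alpha_i)$ have a common point. Otherwise a partition of unity would map $B_r(\alpha)$ to the boundary of a triangle, with degree one on $\alpha$. Let $y_i\in\alpha_i$ be within $r$ of the common point. For $i=1,2$ we have $d(y_i)\geq d(y_3)-2r\geq s-2r$, and so $\dist(x_i,y_i)=d(x_i)-d(y_i)\leq\rho+2r$. Since $\dist(y_1,y_2)\leq2r$, we get $\dist(x_1,x_2)\leq6r+2\rho$.
\end{proof}

\subsection{A Morse foliation of $N$ with controlled diameter}
Given $\eps>0$, put $s_0=4r_0+\eps$, and let $\cC=N\cap\{t<\tau\}$ be the collar of $\partial_-N$. By Lemma \ref{size} we can take $\tau$ so small that $d<s_0$ on $\partial_+N$ and each component of $\overline{\cC}$ has diameter at most $r_0+\eps$.

\begin{proposition}\label{region}
For all small $\tau'>0$, the manifold $N'=N\setminus\{t<\tau'\}$ carries a function $u$ as in Lemma \ref{levels}, with $u^{-1}(1)=\partial_+N$ and with distinct critical values, such that
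\begin{itemize}
\item[(a)] near each boundary component, $u$ is a function of $t$;
\item[(b)] every component of every level set has diameter at most $10r_0+6\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{1. The sum.}
Let $s_i=s_0+i\eps$ for $0\leq i\leq n$, where $s_n>\max d+r_0$. Apply Proposition \ref{hull} to $A_i=N\cap\{d\geq s_i\}$, using almost shortest paths towards $p$. We obtain $u_i\in\cP$ that vanishes on $A_i\cup\partial_-N$ and is positive on $\{d<s_i-r_0\}\setminus\partial_-N$. In particular $u_i>0$ on the compact set
\[
Q_i=(N\setminus\cC)\cap\{d\leq s_i-r_0-\eps\}.
\]
Put $c_n=1$, and choose $c_{n-1},\dots,c_0>0$ in turn so that $c_iu_i>\max_N\sum_{j>i}c_ju_j$ on $Q_i$. The function $u=\sum c_iu_i$ belongs to $\cP$ and vanishes exactly on $\partial_-N$. Since $u_0,\dots,u_i$ vanish on $A_i$, every value of $u$ on $Q_i$ exceeds every value on $A_i$. Taking the largest $i$ with $s_i\leq d(y)$, we see that
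\begin{equation}\label{order}
u(x)>u(y)\quad\text{whenever }x\notin\cC\text{ and }d(y)\geq\max\{s_0,\ d(x)+r_0+2\eps\}.
\end{equation}
By compactness, \eqref{order} survives small perturbations of $u$.

\smallskip
\textbf{2. The boundary.}
Take $v$ from \eqref{vfun} with support in $\{d<s_0\}$. Let $\zeta$ be a cutoff that equals $1$ near $\partial_+N$ and has compact support in $\{v>0\}$. For large $L$, the function $(1-\zeta)u+Lv$ belongs to $\cP$, is at least $u$, and equals $u$ on $\{d\geq s_0\}$. So it satisfies \eqref{order}, and near $\partial_+N$ it is a function of $t$ without critical points. Rename it $u$.

Next choose $0<\eta<\min_{N\setminus\cC}u$. The function $\beta(u-\eta)\in\cP$ still satisfies \eqref{order} and is positive on $N\setminus\cC$. It vanishes on $\{t\leq2\tau'\}$ if $\tau'$ is small. Let $w$ be a smooth function on $N'$ that equals $e^{L't}-e^{L'\tau'}$ on $N'\cap\overline{\cC}$, is positive elsewhere, and is constant near $\partial_+N$. By (C2), it is 2-convex on $N'\cap\overline{\cC}$ for large $L'$.

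Adding a small multiple of $w$ to $\beta(u-\eta)$ gives a function that is 2-convex on all of $N'$, satisfies (a) and \eqref{order}, and has no critical points on $\partial N'$. It vanishes exactly on $\{t=\tau'\}$. It has no interior local maximum, so it attains its maximum exactly on $\partial_+N$. We rescale it, perturb it in the interior to be Morse with distinct critical values, and call the result $u$.

\smallskip
\textbf{3. The diameter.}
Let $\Gamma$ be a component of a level set. If $\Gamma\subset\cC$, its diameter is at most $r_0+\eps$. Otherwise let $m$ be the minimum of $d$ on $\Gamma\setminus\cC$. Each component of $\overline{\cC}$ that meets $\Gamma$ also meets $\Gamma\setminus\cC$. Together with \eqref{order}, this gives
\[
m-r_0-\eps\leq d<\max\{s_0,\ m+r_0+2\eps\}\quad\text{on }\Gamma.
\]
So either $\Gamma\subset\{d<s_0\}$ and $\diam(\Gamma)\leq8r_0+2\eps$, or Lemma \ref{shell} applies with $\rho=2r_0+3\eps$.
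\end{proof}

\subsection{Assembling the Morse function}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an admissible surface in each piece of Theorem \ref{decomp}, and apply Proposition \ref{region} to all the regions $N$ with a common $\tau'$. Then $M$ is the union of the regions $N'$ and of thin tubes around the chosen admissible surfaces and the surfaces of $\cS$.

Let $\Sigma$ be one of the admissible surfaces. If it is two-sided, put $f=2-u$ on one adjacent region and $f=u-2$ on the other. Extend $f$ across the tube as a function of the normal coordinate without critical points. If $\Sigma$ is one-sided, put $f=2-u$ on the adjacent region. Extend $f$ as a function of $t$ that equals $t^2$ near $\Sigma$ and has positive derivative for $t>0$. On the tube around $S\in\cS$, extend $f$ as any Morse function of the normal coordinate, even if $S$ is one-sided.

The boundary components of the tubes are regular components of level sets. So each component of a level set lies in one region or in one tube. In a region, the required bounds follow from Proposition \ref{region} and Lemmas \ref{levels} and \ref{size}. In a tube, the components are the central surface and its parallel surfaces, and the bounds follow from Lemma \ref{size} when $\tau$ is small.

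It remains to remove the finitely many critical surfaces $F$ in the tubes. Each is a one-sided admissible surface, or a sphere or projective plane of area at most $8\pi/\Lambda_0+\eps$. Near $F$ we have $f=\mathrm{const}\pm z^2$, where $z$ is a reparametrized normal coordinate, defined up to sign. Choose a Morse function $\varphi$ on $F$ with one local minimum, one local maximum and distinct critical values. Let $\zeta(z)$ be an even cutoff that equals $1$ near $0$ and is supported in $\{|z|<\delta\}$. Replace $z^2$ by
\[
z^2+\eta\,\zeta(z)\varphi(x),\qquad x\in F.
\]
For small $\eta>0$ this function is even and strictly convex in $z$. Its critical points are therefore those of $\varphi$ on $\{z=0\}$, and they are non-degenerate. Now $f$ is a Morse function. The new level sets stay in the tube, so the diameter bound persists.

Each new level set projects at most two-to-one to $F$. For almost every $z$, its section at height $z$ is empty or a level set of $\varphi$, and these have uniformly bounded length. Estimating the horizontal and vertical parts of the area element separately, we find that its area is at most $2\Area(F)+O(\delta)$. For a one-sided admissible $F$ we have $2\Area(F)=\Area(\hat F)\leq32\pi/\Lambda_0$. For the other $F$ we have $2\Area(F)\leq16\pi/\Lambda_0+2\eps$.

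A new regular component is either a copy of $\hat F$, or is made of two sheets over a proper subsurface $\{\varphi\leq c\}$, joined along its boundary. In the second case its Euler characteristic is $2\chi(\{\varphi\leq c\})\geq2\chi(F)-2$. It is thus a sphere if $F$ is a sphere, and it has $\chi\geq0$ if $F$ is a projective plane. If $F$ is a Klein bottle it has $\chi\geq-2$, and it is orientable because the tube is. In all cases the genus is at most $2$. Since $10r_0=\sqrt{2/3}\cdot20\pi/\sqrt{\Lambda_0}$ and $\eps$ is arbitrary, this proves (a), (b) and (c).

Finally, suppose that $M$ is $S^3$ or a connected sum of copies of $S^1\times S^2$. Then $M$ contains no projective plane, and its only spherical summand is $S^3$. So $\cS$ consists of spheres, every piece is simply connected, and the admissible surfaces are spheres of area at most $24\pi/\Lambda_0$. All regular components in the construction are then spheres, and all components have area at most $24\pi/\Lambda_0+\eps$.
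\end{proof}

\end{document}
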